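\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Regularity beyond stability for semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $H^1$ solutions of $-\Delta u=f(u)$ with $f$ convex are classical as soon as the stability inequality holds locally up to a factor $\Lambda<\min\{N,\frac23(N+2),8\}/(N-2)$. This number is larger than $1$ for $3\le N\le9$, and it is optimal for $N\ge10$. For the accompanying a priori estimate it is also optimal when $N=3,4$.
\end{abstract}

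\maketitle

\section{Introduction and main results}

This paper asks how unstable a weak solution of a semilinear elliptic equation has to be near a singular point. We measure instability as follows.

\begin{definition}
Let $\Omega\subset\R^N$ be open, $f\in C^1(\R)$ and $\Lambda>0$. Let $u\in H^1_{loc}(\Omega)$, with $f(u),f'(u)\in L^1_{loc}(\Omega)$, be a solution of
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
We call $u$ \textbf{$\Lambda$-stable} in an open set $\omega\subset\Omega$ if
\[
\int_\omega f'(u)\varphi^2\le\Lambda\int_\omega|\nabla\varphi|^2\qquad\text{for all }\varphi\in C^1_c(\omega),
\]
and \textbf{locally $\Lambda$-stable} in $\Omega$ if such sets $\omega$ cover $\Omega$.
\end{definition}

The condition becomes weaker as $\Lambda$ increases. Three examples set the scale.

\begin{enumerate}
\item The value $\Lambda=1$ gives the locally stable solutions of Dupaigne and Farina \cite{DF}. These include all solutions of finite Morse index.
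\item Let $N\ge3$ and $f(t)=2(N-2)e^t$. By the sharp Hardy inequality, the singular solution $u=-2\ln|x|$ is $\Lambda$-stable near the origin if and only if $\Lambda\ge\frac8{N-2}$.
\item Let $N\ge3$ and $\Lambda>\frac N{N-2}$. Then there is an unbounded $\Lambda$-stable solution with $f$ smooth, nonnegative and nondecreasing; see Proposition \ref{example}.
\end{enumerate}

For $\Lambda=1$ the following is known.

\begin{thmA}[\cite{DF,HZZ}]
If $N\le9$ and $f$ is convex, every locally $1$-stable solution of \eqref{eq} belongs to $C^{2,\beta}_{loc}(\Omega)$ for all $\beta\in(0,1)$.
\end{thmA}

Dupaigne and Farina \cite[Theorem 7]{DF} proved this for $f\ge0$ and $u\ge0$. They approximate $u$ by classical stable solutions and apply the H\"older estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Huang, Zhou and Zou \cite{HZZ} removed the sign conditions from both steps. Both steps use $\Lambda\le1$: the approximation rests on a comparison principle, and the estimate on an exact cancellation between the stability inequality and the differentiated equation.

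In higher dimensions, the $\eps$-regularity theorem of Figalli and Franceschini \cite{FF} gives regularity for nonnegative, nondecreasing, convex $f$ when $\Lambda$ is below a small, unspecified dimensional constant.

For $N\ge3$ we set
\[
\Lambda_N=\frac{\min\{N,\ \frac23(N+2),\ 8\}}{N-2},
\]
that is,
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
N&3&4&5&6&7&8&9&\ge10\\\hline
\Lambda_N&3&2&\frac{14}9&\frac43&\frac65&\frac{10}9&\frac{22}{21}&\frac8{N-2}
\end{array}
\]
Our main result weakens the stability hypothesis of Theorem A in every dimension covered by that theorem, and extends it to all other dimensions with the best constant.

\begin{theorem}\label{main}
Let $N\ge3$, $\Lambda<\Lambda_N$, and let $u$ be a locally $\Lambda$-stable solution of \eqref{eq} in $\Omega$. Assume that either
\begin{enumerate}
\item[(a)] $f$ is convex, or
\item[(b)] $f'$ is bounded below and $f(u)\in L^2_{loc}(\Omega)$.
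\end{enumerate}
Then $u\in C^{2,\beta}_{loc}(\Omega)$ for all $\beta\in(0,1)$.
\end{theorem}

\begin{remark}
No sign condition is imposed on $f$ or $u$. For $N\le2$ the conclusion holds when $\Lambda<3$, by adding dummy variables. Since $\Lambda_N>1$ exactly when $N\le9$, Theorem A is the case $\Lambda=1$ of (a). Our proof uses neither Theorem A nor the estimates of \cite{CFRS,HZZ}.
\end{remark}

Theorem \ref{main} follows from two results. The first takes the place of the approximation argument.

\begin{theorem}\label{H2}
Let $N\ge3$, $\Lambda<\frac N{N-2}$, and let $f$ be convex. Every locally $\Lambda$-stable solution of \eqref{eq} belongs to $H^2_{loc}(\Omega)$.
\end{theorem}

The second is an a priori estimate, for which convexity is not needed.

\begin{theorem}\label{apriori}
Let $N\ge3$, $K\ge0$ and $f'\ge-K$. Let $u\in H^2_{loc}(B_1)$ be a solution of \eqref{eq} which is $\Lambda$-stable in $B_1$.
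\begin{enumerate}
\item[(i)] If $\Lambda<\frac N{N-2}$, then $\|u\|_{H^2(B_{3/4})}\le C\|u\|_{L^1(B_1)}$.
\item[(ii)] If $\Lambda<\Lambda_N$, then $\|u\|_{C^\alpha(\overline{B_{1/2}})}\le C\|u\|_{L^1(B_1)}$.
\end{enumerate}
Here $\alpha=\alpha(N,\Lambda)\in(0,1)$ and $C=C(N,\Lambda,K)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $N\ge10$, Theorem \ref{main} and Theorem \ref{apriori}(ii) fail at $\Lambda=\Lambda_N$, by example (2).
\item By Proposition \ref{example}, Theorem \ref{apriori}(i) fails for $\Lambda>\frac N{N-2}$ in every dimension. The same proposition shows that, for $\Lambda>\Lambda_N$, Theorem \ref{apriori}(ii) fails when $N=3,4$ and Theorem \ref{main}(b) fails when $N=4$.
\item For $5\le N\le9$ we have not found the best constant in Theorem \ref{main} and Theorem \ref{apriori}(ii). It lies between $\Lambda_N$ and $\min\{N,8\}/(N-2)$, which is at most $\frac65\Lambda_N$. For $N\le9$ we also make no claim of optimality within the class of convex $f$.
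\end{enumerate}
\end{remark}

The proofs use stability in dual form, as an upper bound for the Newtonian energy of $|\nabla f(u)|$. The gain $\frac N{N-2}$ comes from a lower bound for that energy (Lemma \ref{reflection}), based on the reflection kernel of H\'elein's calibration proof of the isoperimetric inequality \cite{H}. Applied to the level sets of $u$, this bound gives one half of the Pohozaev identity for solutions that are merely in $H^1$, and this leads to Theorem \ref{H2}. In the plane, the link between the isoperimetric inequality and the Pohozaev identity goes back to Lions \cite{L}. For Theorem \ref{apriori}(ii) we combine the same bound with a dual version of the test function $|x|^{(2-N)/2}\,x\cdot\nabla u$ of \cite{CFRS}.

\section{Proofs}

Throughout, $N\ge3$, $\kappa=\frac N{N-2}$, and $G$ is the fundamental solution of $-\Delta$ in $\R^N$. For a distribution $T$ on $\R^N$ we write
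\[
\|T\|_{-1}=\sup_{\|\nabla\varphi\|_2\le1}\langle T,\varphi\rangle,\qquad
\|T\|_{-2}=\sup_{\|\Delta\varphi\|_2\le1}\langle T,\varphi\rangle,
\]
where $\varphi\in C^\infty_c(\R^N)$. For a vector field we add the squares of the norms of its components. If $\gamma$ is a nonnegative function, then $\|\gamma\|_{-1}^2=\int\gamma\,(G*\gamma)$. The lemmas quoted in this section are proved in Section \ref{aux}.

\medskip
\noindent{\bf Proof of Theorem \ref{H2}.}

\emph{Step 1: preliminaries.} By convexity, $-\Delta u-f'(0)u\ge f(0)$. Hence $u$ is locally bounded below \cite[Theorem 8.17]{GT}, and so is $f'(u)$. We have to show that $g:=f(u)\in L^2_{loc}$. This is clear if $f'\le0$ on $\R$, since $f$ is then Lipschitz on every half-line $[a,\infty)$. Otherwise we fix $t_0$ with $f(t_0)>0$ and $f'(t_0)>0$. The function $g$ is locally bounded on $\{u\le t_0\}$.

Fix $\Lambda'\in(\Lambda,\kappa)$ and a point of $\Omega$. By Lemma \ref{local}, there is a ball $B\Subset\Omega$ centred at that point such that, with $D=B\cap\{u>t_0\}$,
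\begin{equation}\label{dualD}
\|\gamma\|_{-1}^2\le\Lambda'\int_D\frac{\gamma^2}{f'(u)}\qquad\text{whenever $\gamma=0$ outside $D$.}
\end{equation}
Let $0\le\eta\in C_c^\infty(B)$. Bounded $H^1$ functions with compact support are admissible test functions in \eqref{eq}. Testing with a cutoff times $\min\{(u-t_0)^+,j\}$ and letting $j\to\infty$, we get $(u-t_0)g\in L^1(D)$. Convexity gives $g\le f(t_0)+f'(u)(u-t_0)$ on $D$, so $g^2/f'(u)\in L^1(D)$ as well. Put
\[
e=2|\nabla\eta||\nabla u|+|\Delta\eta||u-t_0|\in L^2,\qquad\gamma=(\eta g+e)\mathbf 1_D.
\]
By \eqref{dualD}, $\|\gamma\|_{-1}<\infty$.

\emph{Step 2: an inequality at each level.} Let $\chi\in C^\infty(\R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\eps>0$ and $t\ge t_0$ set
\[
\chi_t=\chi\Big(\frac{u-t}\eps\Big),\qquad p_t=-\partial_t\chi_t\ge0,\qquad H_t=\int_t^\infty\chi_s\,ds.
\]
These functions vanish on $\{u\le t\}$ and satisfy
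\[
\nabla\chi_t=p_t\nabla u,\qquad\nabla H_t=\chi_t\nabla u,\qquad0\le H_t\le|u-t_0|\chi_t.
\]
By \eqref{eq},
\[
-\Delta(\eta H_t)=\eta g\chi_t-\eta p_t|\nabla u|^2-2\chi_t\nabla\eta\cdot\nabla u-H_t\Delta\eta\le\gamma\chi_t-\eta p_t|\nabla u|^2.
\]
All terms are integrable and compactly supported, and $\eta H_t\ge0$. Convolving with $G$ gives
\[
G*(\eta p_t|\nabla u|^2)\le G*(\gamma\chi_t).
\]
Since $2|\nabla u(x)||\nabla u(y)|\le|\nabla u(x)|^2+|\nabla u(y)|^2$, we deduce
\[
\big\|\eta p_t|\nabla u|\big\|_{-1}^2\le\int\eta p_t\;G*(\eta p_t|\nabla u|^2)\le\int\eta p_t\;G*(\gamma\chi_t).
\]
Where $p_t\ne0$ we have $f(t)\eta\le\gamma$. Hence
\begin{equation}\label{level1}
f(t)\big\|\eta p_t|\nabla u|\big\|_{-1}^2\le\int\gamma p_t\;G*(\gamma\chi_t)=-\frac12I'(t),\qquad I(t):=\|\gamma\chi_t\|_{-1}^2.
\end{equation}
Here $I\in C^1$ and $I(t)\to0$ as $t\to\infty$, by dominated convergence. On the other hand, Lemma \ref{reflection}(i) applied to $\eta p_t\nabla u=\nabla(\eta\chi_t)-\chi_t\nabla\eta$ gives
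\begin{equation}\label{level2}
\sqrt\kappa\,\|\eta\chi_t\|_2\le\big\|\eta p_t|\nabla u|\big\|_{-1}+3\|\chi_t\nabla\eta\|_{-1}.
\end{equation}

\emph{Step 3: integration over the levels.} For $k>0$ let
\[
w(t)=\min\{f'(t),k\}\quad(t\ge t_0),\qquad q=\frac{w(u)}{f'(u)}=\min\Big\{1,\frac k{f'(u)}\Big\}\quad\text{on }D.
\]
We take the norm of each term of \eqref{level2} in $L^2((t_0,\infty),wf\,dt)$.

As $w$ is nondecreasing, $w(t)=\mu([t_0,t])$ for a positive measure $\mu$. By \eqref{dualD}, $I(t)\le\Lambda'\int_{\{u>t\}}\gamma^2/f'(u)$. So \eqref{level1} and Fubini's theorem yield
\[
\int_{t_0}^\infty wf\,\big\|\eta p_t|\nabla u|\big\|_{-1}^2\,dt\le\frac12\int I\,d\mu\le\frac{\Lambda'}2\int_Dq\gamma^2.
\]
Next, $w(t)f(t)\le f'(u)g$ for $t_0\le t\le u$. Using \eqref{dualD} again,
\[
\int_{t_0}^\infty wf\,\|\chi_t\nabla\eta\|_{-1}^2\,dt\le\Lambda'\int_D|\nabla\eta|^2(u-t_0)g<\infty.
\]
Finally, $w(t)\ge qf'(t)$ for $t_0\le t\le u$. Therefore
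\[
\lim_{\eps\to0}\int_{t_0}^\infty wf\,\|\eta\chi_t\|_2^2\,dt=\int_D\eta^2\int_{t_0}^{u}wf\,dt\,dx\ge\frac12\int_D\eta^2q\,\big(g^2-f(t_0)^2\big).
\]
Let $A_k^2=\int_D\eta^2qg^2$. This is finite because $qg^2\le kg^2/f'(u)$. The three estimates give
\[
\sqrt\kappa\,\big(A_k-f(t_0)\|\eta\|_2\big)\le\sqrt{\Lambda'}\,\big(A_k+\|e\|_2\big)+C,
\]
with $C$ independent of $k$. Since $\Lambda'<\kappa$, the numbers $A_k$ are bounded. Letting $k\to\infty$ shows that $\eta g\in L^2(D)$. \hfill\qed

\medskip
\noindent{\bf Proof of Theorem \ref{apriori}.}

Let $\Lambda'$ be the midpoint of $(\Lambda,\kappa)$ in case (i), and of $(\Lambda,\Lambda_N)$ in case (ii). Let $r_0$ be given by Lemma \ref{local} with $\delta=\frac18$. For $y\in B_{7/8}$ let $V=(f'(u)+K)\mathbf 1_{B_{r_0}(y)}$.

Since $\nabla u\in H^1_{loc}(B_1)$, Lemma \ref{local} gives $V|\nabla u|^2\in L^1$, hence $V\nabla u\in L^1$. The function $\tilde f(t)=f(t)+Kt$ is nondecreasing. Thus, if $u_j$ is $u$ truncated at the levels $\pm j$, then $\tilde f(u_j)\to\tilde f(u)$ in $L^2_{loc}$. Passing to the limit in the chain rule, we find
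\begin{equation}\label{chain}
V\nabla u=-\nabla\Delta u+K\nabla u\qquad\text{in }\mathcal D'(B_{r_0}(y)).
\end{equation}
By Lemma \ref{local} and density, \eqref{chain} may be tested against $H^1$ vector fields compactly supported in $B_{r_0}(y)$.

\smallskip
(i) Let $r\le r_0$, and let $\eta\in C_c^\infty(B_r(y))$ be a standard cutoff equal to $1$ on $B_{3r/4}(y)$. Write $J=r^{-1}\|\nabla u\|_{L^2(B_r(y))}$. By \eqref{chain},
\[
\eta V\nabla u=\nabla(-\eta\Delta u)+T,\qquad T=\Delta u\,\nabla\eta+K\eta\nabla u.
\]
An integration by parts and Hardy's inequality give $\|T\|_{-1}\le CJ$. By Lemma \ref{local}, and by \eqref{chain} tested against $\eta^2\nabla u$,
\[
\big\|\eta V|\nabla u|\big\|_{-1}^2\le\Lambda'\int\eta^2V|\nabla u|^2\le\Lambda'\big(\|\eta\Delta u\|_2+CJ\big)^2.
\]
Lemma \ref{reflection}(i) now gives $(\sqrt\kappa-\sqrt{\Lambda'})\|\eta\Delta u\|_2\le CJ$. By the interior $H^2$ estimate for the Laplacian and interpolation, for every $\eps>0$,
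\begin{equation}\label{cacc}
\|D^2u\|_{L^2(B_{r/2}(y))}\le CJ\le\eps\|D^2u\|_{L^2(B_r(y))}+C_\eps r^{-2-N/2}\|u\|_{L^1(B_1)}.
\end{equation}

Call $B_r(y)$ admissible if $r\le r_0$ and $B_{2r}(y)\subset B_{7/8}$. Let $\Sigma<\infty$ be the supremum of $r^{2+N/2}\|D^2u\|_{L^2(B_r(y))}$ over admissible balls. Such a ball is covered by $C(N)$ balls $B_{r/4}(y_i)$ with $y_i\in B_r(y)$, and each $B_{r/2}(y_i)$ is admissible. So \eqref{cacc} gives $\Sigma\le C(N)\eps\Sigma+C_\eps\|u\|_{L^1(B_1)}$. Taking $\eps$ small bounds $\Sigma$, and (i) follows by covering and interpolation.

\smallskip
(ii) For $N=3$ this follows from (i) and the embedding $H^2\subset C^{1/2}$. Let $N\ge4$ and $y\in B_{5/8}$. We take $y$ as the origin and write
\[
r=|x|,\qquad\nu=\frac xr,\qquad m=\frac{N-4}2,
\]
\begin{equation}\label{defE}
\mathcal E(v;a,b)=\int_{a<r<b}\big(r^{4-N}|D^2v|^2+r^{2-N}|\nabla v|^2\big).
\end{equation}
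Up to and including \eqref{hole}, the constants depend only on $N$ and $\Lambda$.

Let $0<16\rho<R\le r_0$. Using cutoffs, we join $u$ to its mean value across each of the annuli $\{\rho<r<2\rho\}$ and $\{R/2<r<R\}$. This produces $v\in H^2_{loc}(\R^N)$ which equals $u$ on $\{2\rho\le r\le R/2\}$ and is constant on each of the sets $\{r\le\rho\}$ and $\{r\ge R\}$. Put
\[
E=\mathcal E(v;0,\infty),\qquad E_0=\mathcal E(u;\rho,4\rho)+\mathcal E(u;R/4,R).
\]
By Poincar\'e's inequality, $\mathcal E(v;0,4\rho)+\mathcal E(v;R/4,\infty)\le CE_0$. Let $\zeta$ be a smooth cutoff supported in $\{2\rho<r<R/2\}$, equal to $1$ on $\{4\rho\le r\le R/4\}$, with $r|\nabla\zeta|\le C$. Set
\[
Z=r^{-m}\nabla\Delta v,\qquad W=\zeta r^{-m}V\nabla u.
\]
We use the seminorm $[\,\cdot\,]$ defined in \eqref{seminorm} and the forms $\mathcal P_1,\mathcal P_2$ defined in \eqref{defP}. Apply Lemmas \ref{local} and \ref{reflection}(ii), and test \eqref{chain} against $\zeta^2r^{-2m}u_r\nu$ and $\zeta^2r^{-2m}\nabla u$. We obtain
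\begin{equation}\label{upper}
\begin{aligned}
\|W\cdot\nu\|_{-1}^2&\le\Lambda'\int\zeta^2r^{-2m}Vu_r^2\le\Lambda'\mathcal P_1(v)+C(E_0+KR^2E),\\
[W]^2&\le\Lambda'\int\zeta^2r^{-2m}V|\nabla u|^2\le\Lambda'\mathcal P_2(v)+C(E_0+KR^2E).
\end{aligned}
\end{equation}

By \eqref{chain}, $W+Z=(1-\zeta)Z+K\zeta r^{-m}\nabla v$. If $a$ is smooth away from the origin and $|a|+r|\nabla a|\le C$, an integration by parts and Hardy's inequality give
\[
\|a\,r^{-m}\partial_i\Delta v\|_{-1}\le C\|r^{-m}\Delta v\|_{L^2(\operatorname{supp}a)}.
\]
Hardy's inequality also gives $\|T\|_{-1}\le C\|rT\|_2$ for any function $T$. Consequently
\[
\|Z\cdot\nu\|_{-1}+[Z]\le C\sqrt E,\qquad
\|(W+Z)\cdot\nu\|_{-1}+[W+Z]\le C\big(\sqrt{E_0}+KR^2\sqrt E\big).
\]
So we may replace $W$ by $Z$ on the far left of \eqref{upper}, at the cost of adding $C(\sqrt{E_0E}+KR^2E)$ on the far right. Lemma \ref{weighted}, with $\Lambda'$ in place of $\Lambda$, then yields
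\[
E\le C\big(\sqrt{E_0E}+E_0+KR^2E\big).
\]
Hence there is $R_0=R_0(N,\Lambda,K)\le r_0$ such that, for $16\rho<R\le R_0$,
\begin{equation}\label{hole}
\mathcal E(u;4\rho,R/4)\le C\big(\mathcal E(u;\rho,4\rho)+\mathcal E(u;R/4,R)\big).
\end{equation}

By Fubini's theorem, $\mathcal E(u;0,R_0)<\infty$ for almost every centre $y$. For such $y$ we let $\rho\to0$ in \eqref{hole} and get $\mathcal E(u;0,R/4)\le C\mathcal E(u;R/4,R)$, that is,
\[
\mathcal E(u;0,R/4)\le\frac C{C+1}\,\mathcal E(u;0,R).
\]
Iterating and using (i), we find $\alpha=\alpha(N,\Lambda)\in(0,1)$ such that, for all $R\le R_0$,
\[
R^{2-N}\int_{B_R(y)}|\nabla u|^2\le\mathcal E(u;0,R)\le CR^{2\alpha}\mathcal E(u;R_0/4,R_0)\le CR^{2\alpha}\|u\|_{L^1(B_1)}^2.
\]
The left-hand side is continuous in $y$, so the resulting bound holds for every $y\in B_{5/8}$. Morrey's theorem \cite[Theorem 7.19]{GT} gives (ii). \hfill\qed

\medskip
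\noindent{\bf Proof of Theorem \ref{main}.}

In case (b), $u\in H^2_{loc}(\Omega)$. After rescaling, Theorem \ref{apriori}(ii) applies in a small ball around any point. Thus $u$ is locally bounded, and linear elliptic theory gives $u\in C^{2,\beta}_{loc}(\Omega)$.

In case (a), $f(u)\in L^2_{loc}(\Omega)$ by Theorem \ref{H2}, since $\Lambda_N\le\kappa$. We saw in the proof of that theorem that near any point $u\ge a$ for some $a\in\R$. Replacing $f$ on $(-\infty,a]$ by its tangent line at $a$ reduces the problem to case (b). \hfill\qed

\section{Some auxiliary results}\label{aux}

The first lemma removes the restriction on the support of the test functions and puts stability in dual form.

\begin{lemma}\label{local}
Given $N\ge3$, $\Lambda'>\Lambda>0$, $K\ge0$ and $\delta>0$, there is $r_0\in(0,\delta)$ with the following property. If $u$ is $\Lambda$-stable in $B_\delta(y)$ and $f'(u)\ge-K$ there, then $V=(f'(u)+K)\mathbf 1_{B_{r_0}(y)}$ satisfies
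\[
\int V\varphi^2\le\Lambda'\int|\nabla\varphi|^2\qquad\text{and}\qquad\|V\psi\|_{-1}^2\le\Lambda'\int V\psi^2
\]
for all $\varphi\in H^1(\R^N)$ and all $\psi\in L^2(V\,dx)$.
\end{lemma}

\begin{proof}
Let $y=0$ and $0<\eps<\delta$. If $r_0$ is small, there is a logarithmic cutoff $\zeta\in C_c^\infty(B_\eps)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_0}$ and $|\nabla\zeta|\le\eps/|x|$. For $\varphi\in C_c^\infty(\R^N)$, Hardy's inequality gives
\[
\int V\varphi^2\le\Lambda\int|\nabla(\zeta\varphi)|^2+K\int_{B_\eps}\varphi^2
\le\Big(\Lambda\Big(1+\frac{2\eps}{N-2}\Big)^2+\frac{4K\eps^2}{(N-2)^2}\Big)\int|\nabla\varphi|^2.
\]
For small $\eps$ this is the first inequality, which extends to $H^1$ by Fatou's lemma. The second follows from $(\int V\psi\varphi)^2\le\int V\psi^2\int V\varphi^2$.
\end{proof}

For $N\ge4$ and a vector field $Z$ we define the seminorm
\begin{equation}\label{seminorm}
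[Z]^2=\frac N{N-2}\|\dv Z\|_{-2}^2+\frac{N-4}{N-2}\sum_{i<j}\|\partial_iZ_j-\partial_jZ_i\|_{-2}^2.
\end{equation}
It satisfies $[Z]\le C\|Z\|_{-1}$.

\begin{lemma}\label{reflection}
Let $Z\in L^1(\R^N;\R^N)$ be compactly supported, with $\||Z|\|_{-1}<\infty$.
\begin{enumerate}
\item[(i)] If $N\ge3$ and $Z=\nabla\phi+T$ with $\phi\in L^2$, then $\sqrt\kappa\,\|\phi\|_2\le\||Z|\|_{-1}+3\|T\|_{-1}$.
\item[(ii)] If $N\ge4$, then $[Z]\le\||Z|\|_{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the matrix kernel
\[
\mathcal K(x)=G(x)\Big(\mathrm{Id}-2\frac{x\otimes x}{|x|^2}\Big)=G(x)\,\mathrm{Id}+\frac2{N-2}\,x\otimes\nabla G(x).
\]
It is $G(x)$ times a reflection, so its operator norm is $G(x)$. The Fourier multiplier of convolution with $x_i\partial_jG$ is $-\partial_{\xi_i}(\xi_j|\xi|^{-2})$. Hence that of $\mathcal K$ is
\[
\frac1{|\xi|^2}\Big(\frac{N-4}{N-2}\,\mathrm{Id}+\frac4{N-2}\,\frac{\xi\otimes\xi}{|\xi|^2}\Big).
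\]
Let $Z=Z'+Z''$ be the orthogonal decomposition in $\dot H^{-1}$ into a gradient and a divergence-free field. For smooth $Z$ we obtain
\begin{equation}\label{helm}
\frac N{N-2}\|Z'\|_{-1}^2+\frac{N-4}{N-2}\|Z''\|_{-1}^2=\int Z\cdot(\mathcal K*Z)\le\||Z|\|_{-1}^2.
\end{equation}
The inequality between the outer terms extends to general $Z$ by mollification. Indeed $Z*\varrho_\eps\to Z$ in $\dot H^{-1}$, and $\||Z*\varrho_\eps|\|_{-1}\le\||Z|*\varrho_\eps\|_{-1}\le\||Z|\|_{-1}$.

By Plancherel's theorem,
\[
\|\dv Z\|_{-2}\le\|Z'\|_{-1},\qquad\sum_{i<j}\|\partial_iZ_j-\partial_jZ_i\|_{-2}^2\le\|Z''\|_{-1}^2.
\]
This gives (ii).

Since $\frac{N-4}{N-2}\ge-1$, \eqref{helm} also implies $\sqrt\kappa\|Z'\|_{-1}\le\||Z|\|_{-1}+\|Z''\|_{-1}$. In the situation of (i) we have $\|Z''\|_{-1}\le\|T\|_{-1}$ and $\|\phi\|_2\le\|Z'\|_{-1}+\|T\|_{-1}$. As $1+\sqrt\kappa<3$, (i) follows.
\end{proof}

From now on $N\ge4$, $r=|x|$, $\nu=x/r$, and
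\[
m=\frac{N-4}2,\qquad d=N-2=2(m+1),\qquad h=\frac{d^2}4=(m+1)^2.
\]
In particular $\kappa=\frac{m+2}{m+1}$. Let $z>0$, and let $\lambda$ be an eigenvalue of $-\Delta_S$ on the unit sphere, so that $\lambda=0$ or $\lambda\ge N-1$. We set
\begin{gather*}
X=z+\lambda,\qquad Q=X^2+d^2z,\qquad L=X+h-1,\qquad M=L^2+4z,\\
P_1=z(X+2d),\qquad P_2=X^2+2dz,\qquad S_1=\frac{(z+4)Q}{X+h},\\
S_2=\frac QM\Big(\kappa\big((X+2m)^2+(m-2)^2z\big)+\frac{m^3}{m+1}\lambda\Big).
\end{gather*}
The constant $\Lambda_N$ comes from the next elementary inequality.

\begin{lemma}\label{symbol}
If $0<\Lambda<\Lambda_N$, there are $\theta\in(0,1]$ and $c>0$, depending only on $N$ and $\Lambda$, such that
\[
(1-\theta)(S_1-\Lambda P_1)+\theta(S_2-\Lambda P_2)\ge c\,Q.
\]
\end{lemma}

\begin{proof}
Clearly $\frac2dQ\le P_2\le Q$. The Cauchy--Schwarz inequality gives $(z+4)Q\ge z(X+2d)^2$, that is,
\begin{equation}\label{S1}
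S_1\ge\frac{X+2d}{X+h}\,P_1.
\end{equation}
Substituting $X+2m=L-m^2$ and $\lambda=L-z-m^2-2m$, we find
\begin{equation}\label{S2}
S_2=\kappa Q-\frac{m(m+4)}{m+1}\,Q\,\frac{mL+2z}M.
\end{equation}

\emph{Case $N\ge10$.} Here $2d\le h$, so \eqref{S1} gives $S_1\ge\frac{2d}hP_1=\Lambda_NP_1$. Using also \eqref{S2} and $\Lambda<1$, we get
\[
S_1-\Lambda P_1\ge\Big(1-\frac\Lambda{\Lambda_N}\Big)\frac{4Q}{X+h},\qquad
S_2-\Lambda P_2\ge(\kappa-1)Q-\frac{CQ}{X+h}.
\]
It suffices to take $\theta$ small.

\emph{Case $4\le N\le9$.} Take $\theta=1-\frac m3$, so that $\Lambda_N=1+\theta(\kappa-1)$. Since $P_1\ge0$ and $P_2\ge\frac2dQ$, it is enough to prove the inequality with $\Lambda=\Lambda_N$ and $c=0$. We have $P_2-P_1=\lambda X$ and $Q-P_2=4m(m+1)z$. With \eqref{S2} this gives
\[
(1-\theta)(S_1-\Lambda_NP_1)+\theta(S_2-\Lambda_NP_2)=\frac{m(3-m)}{3(m+1)}\,\mathcal R,
\]
where
\[
\mathcal R=\frac{m+1}{3-m}(S_1-P_1)+4(m+1)(m+2)z+\frac{\lambda X}3-(m+4)\,Q\,\frac{mL+2z}M.
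\]
For $N=4$ we have $m=0$ and we are done. It remains to show that $\mathcal R\ge0$ for $5\le N\le9$.

Suppose first that $\lambda=0$. Then $M=(z+m^2)(z+(m+2)^2)$ and $mL+2z=(m+2)(z+m^2)$. As $4h\ge(m+2)^2$,
\[
Q\,\frac{mL+2z}M=(m+2)z\,\frac{z+4h}{z+(m+2)^2}\le\frac{4hz}{m+2}.
\]
By \eqref{S1}, $S_1-P_1\ge(2d-h)z=(m+1)(3-m)z$. Therefore
\[
\mathcal R\ge(m+1)\Big(m+1-\frac{4m}{m+2}\Big)z\ge0.
\]

Suppose now that $\lambda\ge N-1=2m+3$. Then $L\ge m(m+4)$, and so
\[
m(m+4)\frac LM\le\frac{m(m+4)}L\le\frac a{X+h},\qquad a:=m^2+4m+1.
\]
Moreover $Q\le\frac43M$, because $z\le X$ implies $4M-3Q\ge(X-2(h-1))^2$. Finally, we have the identity
\[
(X+h)(S_1-P_1)=4X^2+4hz^2-(m+1)(m+5)zX+4h(3-m)z.
\]
Put $b=4(m+1)(m+2)-\frac83(m+4)$. Combining these three facts,
\[
(X+h)\,\mathcal R\ge\Pi(z,\lambda):=\frac13\lambda X^2+\Pi_2(z,\lambda)-\frac83(m+1)^3z,
\]
where $\Pi_2$ is the quadratic form
\[
\Pi_2=\frac{m+1}{3-m}\big(4X^2+4hz^2-(m+1)(m+5)zX\big)+bzX+\frac h3\lambda X-aX^2.
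\]
The cubic part of $\Pi$ is positive and its linear part is negative. Hence $\sigma^{-2}\Pi(\sigma z,\sigma\lambda)$ increases with $\sigma>0$, and it suffices to check that $\Pi(z,N-1)\ge0$ for all $z>0$. These polynomials are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
N&\Pi(z,N-1)\\\hline
5&\frac1{15}(59z^2-149z+296)\\
6&\frac13(43z^2-74z+75)\\
7&\frac13(103z^2-230z+162)\\
8&\frac13(235z^2-748z+637)\\
9&\frac53(131z^2-583z+672)
\end{array}
\]
and each has negative discriminant.
\end{proof}

We now turn Lemma \ref{symbol} into an integral inequality. Recall \eqref{defE}, and define
\begin{equation}\label{defP}
\mathcal P_1(v)=\int\Delta v\,\dv(r^{-2m}v_r\nu),\qquad\mathcal P_2(v)=\int\Delta v\,\dv(r^{-2m}\nabla v).
\end{equation}

\begin{lemma}\label{weighted}
Let $N\ge4$, $0<\Lambda<\Lambda_N$, and let $\theta$ be as in Lemma \ref{symbol}. Let $v\in H^2_{loc}(\R^N)$ be constant near $0$ and constant near infinity, and put $Z=r^{-m}\nabla\Delta v$. Then, with $c=c(N,\Lambda)>0$,
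\[
(1-\theta)\big(\|Z\cdot\nu\|_{-1}^2-\Lambda\mathcal P_1(v)\big)+\theta\big([Z]^2-\Lambda\mathcal P_2(v)\big)\ge c\,\mathcal E(v;0,\infty).
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $v$ is smooth. Use the coordinates $(s,\nu)$ with $s=\ln r$, so that $dx=r^Nds\,d\nu$. Set $\Gamma=r^2\Delta v=(\partial_s^2+d\,\partial_s+\Delta_S)v$. Direct computation gives
\begin{align*}
\dv(r^{-2m}v_r\nu)&=r^{2-N}(\partial_s^2+2\partial_s)v,\\
\dv(r^{-2m}\nabla v)&=r^{2-N}(\partial_s^2+2\partial_s+\Delta_S)v,\\
Z\cdot\nu&=r^{-m-3}(\partial_s-2)\Gamma,\\
\dv Z&=r^{-m-4}\big((\partial_s-2)(\partial_s+m)+\Delta_S\big)\Gamma,\\
\partial_iZ_j-\partial_jZ_i&=-m\,r^{-m-4}(x_i\partial_j-x_j\partial_i)\Gamma.
\end{align*}

Expand $v=\sum_{l\ge0}v_l(s)Y_l(\nu)$ in orthonormal spherical harmonics with eigenvalues $\lambda_l$, where $\lambda_0=0$. Let $\hat v_l(k)$ be the unitary Fourier transform of $v_l$. For $l=0$ only the derivative $v_0'$ need be compactly supported, and we put $\hat v_0=\widehat{v_0'}/(ik)$. For a function $p$ of $(z,\lambda)$ write
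\[
\langle p\rangle_v=\sum_l\int_\R p(k^2,\lambda_l)\,|\hat v_l(k)|^2\,dk.
\]
The multiplier of $v\mapsto\Gamma$ is $-X+idk$, whose squared modulus is $Q$. The first two formulas above therefore give
\[
\mathcal P_1(v)=\langle P_1\rangle_v,\qquad\mathcal P_2(v)=\langle P_2\rangle_v.
\]

For $\Phi\in C_c^\infty(\R\times S^{N-1})$ we have
\[
\|\nabla(r^{-m-1}\Phi)\|_2^2=\langle X+h\rangle_\Phi,\qquad\|\Delta(r^{-m}\Phi)\|_2^2=\langle M\rangle_\Phi.
\]
Use $r^{-m-1}\Phi$ and $r^{-m}\Phi$ as test functions and recall that $N=2m+4$. By duality, every $\Psi\in C_c^\infty(\R\times S^{N-1})$ satisfies
\[
\|r^{-m-3}\Psi\|_{-1}^2\ge\langle(X+h)^{-1}\rangle_\Psi,\qquad\|r^{-m-4}\Psi\|_{-2}^2\ge\langle M^{-1}\rangle_\Psi.
\]
The multiplier of $(\partial_s-2)(\partial_s+m)+\Delta_S$ is $-(X+2m)+i(m-2)k$. The operators $x_i\partial_j-x_j\partial_i$ are skew-adjoint, commute with $\partial_s$ and $\Delta_S$, and their squares for $i<j$ add up to $\Delta_S$. Since $\frac{N-4}{N-2}=\frac m{m+1}$, the three formulas for $Z$ give
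\[
\|Z\cdot\nu\|_{-1}^2\ge\langle S_1\rangle_v,\qquad[Z]^2\ge\langle S_2\rangle_v.
\]

Finally, $\mathcal E(v;0,\infty)$ is controlled by the squared $L^2$ norms of the first and second derivatives of $v$ on the cylinder. As $X\le Q$, this gives $\mathcal E(v;0,\infty)\le C\langle X^2+X\rangle_v\le C\langle Q\rangle_v$. We conclude by Lemma \ref{symbol}.
\end{proof}

\appendix
\section{}

\begin{proposition}\label{example}
Let $N\ge3$ and $\Lambda>\frac N{N-2}$. In both statements below the nonlinearities are smooth, nonnegative and nondecreasing.
\begin{enumerate}
\item[(i)] There is a family of smooth $\Lambda$-stable solutions in $\R^N$ which is bounded in $L^1(B_1)$ and unbounded in both $L^\infty(B_{1/2})$ and $H^2(B_{1/2})$.
\item[(ii)] There is a $\Lambda$-stable solution $u\in H^1_{loc}(\R^N)$ which tends to $+\infty$ at the origin. If $N\ge4$, it satisfies $f(u)\in L^2(\R^N)$.
\end{enumerate}
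\end{proposition}

\begin{proof}
Choose $\eps\in(0,1)$ so that $\Lambda_0:=\kappa(1+\eps)^N$ satisfies $\Lambda_0(1+\frac{2\eps}{N-2})^2\le\Lambda$.

(i) Let $g_0$ be smooth, radial and nonincreasing, equal to $1$ on $B_1$ and to $0$ outside $B_{1+\eps}$. Let $U=G*g_0$. Then $U'<0$ for $r>0$, and $|U'|\ge(1+\eps)^{1-N}/N$ on $[1,1+\eps]$. Thus $g_0=f_0(U)$ for a smooth, nonnegative, nondecreasing $f_0$.

The function $V_0=f_0'(U)=g_0'/U'$ is supported in $\{1\le r\le1+\eps\}$. Its potential $\phi=G*V_0$ satisfies
\[
0<\phi\le\phi(0)=\frac1{N-2}\int_1^{1+\eps}rV_0\,dr\le\Lambda_0.
\]
Testing $-\Delta\phi=V_0$ with $\varphi^2/\phi$ gives $\int V_0\varphi^2/\phi\le\int|\nabla\varphi|^2$. So $U$ is $\Lambda_0$-stable. The functions $\rho^{2-N}U(x/\rho)$, $\rho\to0$, have the required properties.

(ii) Take $\zeta\in C_c^\infty(\R^N\setminus\{0\})$ with $0\le\zeta\le1$, $\zeta=1$ on the support of $V_0$, and $|\nabla\zeta|\le\eps/r$. Choose $\sigma\in(0,\frac12)$ so small that the functions $\zeta_j=\zeta(\sigma^{-j}\,\cdot)$ have disjoint supports. Set
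\[
u=\sum_{j\ge1}\frac1jU(\sigma^{-j}x),\qquad g=-\Delta u=\sum_{j\ge1}\frac{\sigma^{-2j}}jg_0(\sigma^{-j}x).
\]
The series converge in $\dot H^1(\R^N)$ and in $L^1(\R^N)$ respectively, and smoothly away from the origin.

As a function of $r$, $u$ is a decreasing diffeomorphism of $(0,\infty)$ onto itself. The function $g$ is nonincreasing and vanishes for $r\ge1$. Hence $g=f(u)$ for a smooth, nonnegative, nondecreasing $f$. Also $g\le Cr^{-2}(1+|\ln r|)^{-1}$, so $g\in L^2$ if $N\ge4$.

All the terms of $u'$ have the same sign. Therefore
\[
0\le f'(u)=\frac{g'}{u'}\le\sum_j\sigma^{-2j}V_0(\sigma^{-j}x)\in L^1(\R^N).
\]
By the $\Lambda_0$-stability of $U$, scaling and Hardy's inequality, every $\varphi\in C^1_c(\R^N)$ satisfies
\[
\int f'(u)\varphi^2\le\Lambda_0\sum_j\int|\nabla(\zeta_j\varphi)|^2\le\Lambda_0\int\Big(|\nabla\varphi|+\frac{\eps|\varphi|}r\Big)^2\le\Lambda\int|\nabla\varphi|^2.\qedhere
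\]
\end{proof}

\end{document}
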